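\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Generalized Cauchy identities for arbitrary words]%
{Generalized Cauchy identities, trees and parking functions:\\
a bijection for arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Park}{\mathcal{P}}
\newcommand{\Move}{\mathtt{Move}}
\newcommand{\Code}{\mathtt{Code}}
\newcommand{\Small}{\mathtt{SmallBijection}}
\newcommand{\Main}{\mathtt{MainBijection}}
\newcommand{\up}{\mathsf{a}}
\newcommand{\dn}{\mathsf{b}}

\begin{document}

\begin{abstract}
The $\star$-moments of the Dykema--Haagerup triangular operator count
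ordered trees glued from a polygon whose sides are oriented according to
a word of signs. For palindromic words with monotone block lengths,
\'Sniady found a bijection between these trees and generalized parking
functions. We remove both assumptions. For every balanced word we
construct a bijection onto a set of generalized parking functions which
is closed under permutations, and we describe when all parking functions
occur. The result extends to trees with repeated labels.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toy example}
For integers $k,u,v\geq 0$ there is a classical identity
\begin{equation}\label{eq:toy}
\sum_{p+q=k}\binom{2p+u}{p}\binom{2q+v}{q}
=\sum_{j=0}^{k}\binom{2k+u+v+1}{j}.
\end{equation}
For $u=v=0$ its right-hand side equals $2^{2k}$, and it becomes the
Cauchy identity. A summand on the left counts the linear extensions of a
tree in the shape of a cross, with arms of lengths $p,p+u$ going up from
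the center and arms of lengths $q,q+v$ going down. The right-hand side
counts sequences of ones and twos with at most $k$ ones.

The two sums have equally many terms, although the terms differ. We
shall see that this is a general phenomenon: after a suitable
rearrangement, each tree contributes a single multinomial coefficient.

\subsection{Quotient trees}
A \emph{word} is a finite sequence of letters $+$ and $-$. It is
\emph{balanced} if both letters occur equally often. Throughout,
$\epsilon$ is a balanced word of length $2n\geq2$, and $L=n+1$. We write
its letters on the consecutive sides of a polygon. The \emph{corner} $i$
follows the $i$-th letter, with $2n$ identified with $0$. Its
\emph{height} is the number of pluses minus the number of minuses among
the first $i$ letters. A balanced word with no negative heights is a
\emph{Catalan sequence}.

By a \emph{pairing} we always mean a non-crossing pairing of the letters
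which joins each plus to a minus. Gluing the sides along a pairing
$\sigma$ gives a planar tree $T_\sigma$ with $L$ vertices
\cite{DH}. Each vertex is a set of corners of the same height, and each
edge joins two consecutive heights. We write $x\preceq y$ if the path
from $x$ to $y$ only goes up. Let $N(\epsilon)$ be the number of pairs
$(\sigma,<)$, where $<$ is a total order on the vertices of $T_\sigma$
which extends $\prec$. This number does not change when $\epsilon$ is
rotated.

\subsection{Historical overview}
Dykema and Haagerup \cite{DH} showed that the quasinilpotent triangular
operator $T$, with its trace $\phi$, satisfies
\[
\phi\big(T^{\epsilon(1)}\cdots T^{\epsilon(2n)}\big)=N(\epsilon)/L!,
\qquad\text{where } T^{+}=T,\ T^{-}=T^\star .
\]
They conjectured that $N(\epsilon)=m^{ml}$ if $\epsilon$ consists of $2m$
alternating blocks of length $l$. This was proved by \'Sniady \cite{S1}
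and again by Aagaard and Haagerup \cite{AH}.

The closest earlier result is the main theorem of \cite{S2}; see also
\cite{JS}. It concerns the words whose alternating blocks have lengths
\begin{equation}\label{eq:palindrome}
l_m,\dots,l_2,l_1,l_1,l_2,\dots,l_m,
\qquad\text{where } 1\leq l_1\leq\dots\leq l_m .
\end{equation}
For these words it gives a bijection between the pairs $(\sigma,<)$ and
the sequences in $\{1,\dots,m\}^L$ which, for each $k<m$, have at most
$l_1+\dots+l_k$ terms in $\{1,\dots,k\}$. Such sequences are
\emph{generalized parking functions}.

For arbitrary words, a recursion for $N(\epsilon)$ is given in
\cite{DH}, and Dykema and Yan \cite{DY} proved that the generating
function for a fixed number of blocks is rational. Eynard and Prats
Ferrer \cite{EP} expressed generating functions for Gaussian triangular
matrices through products of commuting matrices. The pairings alone,
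without orders, were studied by Kemp, Mahlburg, Rattan and Smyth
\cite{KMRS}, who bounded their number by an injection into labeled
trees, and by Schumacher and Yan \cite{SY}. We know of no earlier
description of the pairs $(\sigma,<)$ by parking functions for a general
word.

\subsection{How to state the result for an arbitrary word?}
\label{sec:hills}
After a rotation, $\epsilon$ is a concatenation of $m$ \emph{hills}. A
hill is a nonempty block of pluses followed by a nonempty block of
minuses. Number the hills $E_1,\dots,E_m$ in any way such that, for each
$k$, the hills $E_1,\dots,E_k$ together form a factor $M_k$ of
$\epsilon$. (A factor consists of consecutive letters.)

For $k<m$ let $v_k$ be the corner between $M_k$ and $E_{k+1}$, and let
$v_m$ be the corner $0$. We call these corners the \emph{valleys}. Let
$P_k$ be the height of the top of $E_k$, let $V_k$ be the height of
$v_k$, and put
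\[ l_k=P_k-V_k . \]
Summing over the hills of $M_k$, we get
\begin{equation}\label{eq:partial}
l_1+\dots+l_k=
\begin{cases}
\#\{\text{pluses in }M_k\} & \text{if $E_{k+1}$ is to the left of $M_k$},\\
\#\{\text{minuses in }M_k\} & \text{if $E_{k+1}$ is to the right of $M_k$},
\end{cases}
\end{equation}
and $l_1+\dots+l_m=n$. The Reader may keep in mind the numbering from
right to left, for which $l_k$ is simply the number of pluses in $E_k$.

The \emph{content} of a sequence in $\{1,\dots,m\}^L$ is the vector
$(c_1,\dots,c_m)$, where $c_k$ is the number of terms equal to $k$. The
contents of the generalized parking functions form the set
\[
\Park=\Big\{c\in\mathbb{Z}_{\geq0}^m:\ \sum_{k} c_k=L,\quad
c_1+\dots+c_k\leq l_1+\dots+l_k \text{ for } k<m\Big\}.
\]

\subsection{The main result}

\begin{theorem}[The main result]\label{thm:main}
Let $\epsilon$ be any balanced word, with its hills numbered as above.
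The algorithm $\Code$ of Section~\ref{sec:algorithms} maps the pairings
of $\epsilon$ injectively to $\Park$. Let $C\subseteq\Park$ be its
image. The algorithm $\Main$ is a bijection between
\begin{enumerate}
\item[($\alpha$)] the pairs $(\sigma,<)$, where $\sigma$ is a pairing of
$\epsilon$ and $<$ is a total order on the vertices of $T_\sigma$ which
extends $\prec$;
\item[($\beta$)] the sequences in $\{1,\dots,m\}^L$ whose content
belongs to $C$.
\end{enumerate}
Moreover, $C=\Park$ whenever
\begin{equation}\label{eq:mono}
P_1\leq\dots\leq P_m\qquad\text{and}\qquad V_1\geq\dots\geq V_m .
\end{equation}
If all $l_k$ are nonnegative, then \eqref{eq:mono} is also necessary for
$C=\Park$.
\end{theorem}

\begin{remark}\label{rem:palindrome}
Number the hills of the word \eqref{eq:palindrome} from the middle
outwards, alternating between the two sides. As we move outwards, the
tops rise and the valleys sink, and $P_k-V_k$ is the $l_k$ of
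\eqref{eq:palindrome}. Thus \eqref{eq:mono} holds, and we recover the
statement of \cite{S2}. The words \eqref{eq:palindrome} depend on $m$
parameters, while the words satisfying \eqref{eq:mono} already depend on
$2m-1$, as many as a general word with $m$ hills.
\end{remark}

Total orders can be replaced by labelings with repetitions. A
\emph{labeled tree} on $\epsilon$ is a pairing $\sigma$ together with a
map $f$ from the vertices of $T_\sigma$ to the positive integers such
that $x\preceq y$ implies $f(x)\leq f(y)$. Put
\[ S(\epsilon)=\sum_{(\sigma,f)}\ \prod_{y\in T_\sigma}x_{f(y)} . \]
Let $h_j$ be the complete homogeneous symmetric function of degree $j$
in $x_1,x_2,\dots$, and write $h_c=h_{c_1}h_{c_2}\cdots$.

\begin{theorem}\label{thm:sym}
For every balanced word, $S(\epsilon)=\sum_{c\in C}h_c$. In particular,
$S(\epsilon)$ is symmetric and $h$-positive.
\end{theorem}

The functions $h_1,h_2,\dots$ are algebraically independent. Hence, up
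to zero entries and the order of the entries in each vector, the list
$C$ does not depend on any of our choices. It can be read directly from
the trees.

\begin{corollary}\label{cor:moments}
Rank the vertices of $T_\sigma$ by height, breaking ties by the first
visit along the polygon. Assign each vertex $x$ to the earliest vertex
$y$ with $y\preceq x$, and let $b_y(\sigma)$ be the number of vertices
assigned to $y$. Then, for every balanced word,
\[
\phi\big(T^{\epsilon(1)}\cdots T^{\epsilon(2n)}\big)
=\sum_{\sigma}\ \prod_{y\in T_\sigma}\frac{1}{b_y(\sigma)!}
=\sum_{c\in C}\frac{1}{c_1!\cdots c_m!}.
\]
\end{corollary}

The identity $N(\epsilon)=m^{ml}$ turns out to be the extremal case of a
coefficientwise inequality.

\begin{corollary}\label{cor:extremal}
Let $\epsilon$ have $2n$ letters and $m$ hills. Let $\mathcal R$ be the
set of $c\in\mathbb Z_{\geq0}^m$ with sum $n+1$ and with
$c_1+\dots+c_k\leq kn/m$ for all $k<m$. Then
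$\sum_{c\in\mathcal R}h_c-S(\epsilon)$ is $h$-positive, and
$N(\epsilon)\leq m^n$. If $n\equiv0,\pm1\pmod m$, then the difference
vanishes for one of the words \eqref{eq:palindrome}.
\end{corollary}

In general the set $C$ is given by an algorithm and not by a list of
inequalities; a direct test for many words is in
Proposition~\ref{prop:test}. Section~\ref{sec:limits} shows that proper
subsets of $\Park$ cannot be avoided in Theorem~\ref{thm:sym}.

\subsection{Overview of this article}
Section~\ref{sec:bijection} describes the bijection, which has two
ingredients. The first is the small bijection of \cite{S2}. In
Section~\ref{sec:small} we prove it afresh and extend it to repeated
labels. It applies only when the root is a lowest corner, whereas the
parking inequalities require roots in prescribed valleys. The second
ingredient, which is the main new point, is an injection that moves the
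root to an arbitrary corner; it is constructed in
Section~\ref{sec:move}. The proofs are completed in
Section~\ref{sec:proof}.

\section{The main bijection}\label{sec:bijection}

\subsection{Chords, pits and pieces}
A \emph{pit} is a factor $(-,u,+)$ and a \emph{hump} is a factor
$(+,u,-)$, where $u$ is balanced. We call $u$ the \emph{interior}. The
\emph{size} $|I|$ of a pit or hump $I$ is its number of pluses, which is
also the number of vertices of a tree glued from its interior. A corner
is \emph{inside} $I$ if it lies between the first and the last letter
of $I$.

Suppose that a balanced cyclic word has the form $(-,u,+,u')$ with $u$
and $u'$ balanced. The two displayed letters form a \emph{chord}, with
\emph{lower side} $u$ and \emph{upper side} $u'$. Thus chords correspond
to pits, and we denote a chord and its pit by the same symbol. To
\emph{cut} along the chord is to delete its two letters and close each
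side into a cyclic word. The two end corners of a side then merge into
one corner, its \emph{junction}. The empty cyclic word has one corner.

A \emph{piece} is a cyclic word obtained from $\epsilon$ by repeated
cutting; $\epsilon$ itself is a piece. Each corner of a piece is a set
of corners of $\epsilon$ of the same height. If a corner $p$ survives a
cut as part of a larger corner, we keep the name $p$ for it.

Rank the corners $0,\dots,2n-1$ of $\epsilon$ by height, breaking ties
by position, and rank sets of corners by their earliest members. The
earliest corner of a piece is its \emph{base}. The base is a lowest
corner, and after a cut it remains the base of the side containing it.

\subsection{States and their types}

\begin{definition}
Let $p$ be a corner of a piece $w$. A \emph{$p$-state} on $w$ is a
family of disjoint pits of $w$, none of which has $p$ inside, together
with a pairing of the interior of each pit. Its \emph{core} is the word
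which remains after deleting the pits, read from $p$. The \emph{size} of
the core is one more than its number of pluses.
\end{definition}

\begin{lemma}\label{lem:states}
The pairings of $w$ are in bijection with the $p$-states whose core is a
Catalan sequence. All $p$-states have this property if and only if $p$
is a lowest corner of $w$.
\end{lemma}

\begin{proof}
Given $\sigma$, let $R$ be the vertex containing $p$ and let
$U=\{x:x\succeq R\}$. Every edge leaving the subtree $U$ goes down from
$U$. Together with the part of $T_\sigma$ behind it, such an edge is
glued from a pit. The remaining letters form the contour of $U$. All
edges of $U$ go up from the root, so this contour is a Catalan sequence
paired like brackets. Conversely, pair a Catalan core like brackets and
add the chords and the pairings of the pits. In the resulting tree, $U$
is exactly the part glued from the core.

If $p$ is lowest, then every core is a Catalan sequence. Otherwise the
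core of the state without pits is not.
\end{proof}

From now on we identify the pairings of a piece with its $g$-states,
where $g$ is the base. The \emph{type} of a state is a multiset of
positive integers, defined recursively: it consists of the size of the
core together with the types of the pairings in all the pits. The type
$\lambda(\sigma)$ of a pairing is the type of its $g$-state.

In terms of $T_\sigma$, we remove the set $U$ of vertices above the
earliest vertex and repeat this in each remaining component. If
$x\notin U$, then all $y\preceq x$ lie in the component of $x$.
Therefore $\lambda(\sigma)$ consists of the nonzero numbers
$b_y(\sigma)$ of Corollary~\ref{cor:moments}.

\subsection{Two auxiliary maps}

\begin{proposition}\label{prop:small}
Let $w$ be a Catalan sequence with $K-1$ pluses. There is a bijection
$\Small$ between
\begin{enumerate}
\item[(A)] the labeled trees on $w$;
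\item[(B)] the data consisting of disjoint pits $I_1,\dots,I_r$ of the
linear word $w$, a labeled tree on the interior of each of them, and a
multiset of $K-|I_1|-\dots-|I_r|$ positive integers.
\end{enumerate}
It preserves the multiset of all labels.
\end{proposition}

For distinct labels this is a reformulation of the small bijection
of~\cite{S2}.

\begin{proposition}\label{prop:move}
For every corner $p$ of a piece $w$ there is a type-preserving injection
$\Move_p$ from the pairings of $w$ to the $p$-states on $w$.
\end{proposition}

\subsection{The algorithms}\label{sec:algorithms}
Every pit of the linear word $\epsilon$ has a valley inside. Its
\emph{index} is the largest $k$ such that $v_k$ is inside; thus $k<m$.

\medskip\noindent
\textbf{Algorithm $\Code$.} The input is a pairing $\sigma$ of
$\epsilon$. Initially $c=(0,\dots,0)$.
\begin{enumerate}
\item Compute $\Move_{v_m}(\sigma)$. Let $c_m$ be the size of its core,
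and put its pits, with their pairings, on a list.
\item Take an untreated pit from the list, and let $k$ be its index.
Apply $\Move_{v_k}$ to the pairing of its interior. Let $c_k$ be the
size of the resulting core, and add the resulting pits, with their
pairings, to the list.
\item Repeat step 2 until all pits are treated. Return $c$.
\end{enumerate}

\medskip\noindent
\textbf{Algorithm $\Main$.} The input is a pair $(\sigma,<)$.
\begin{enumerate}
\item Label the vertices by $1,\dots,L$ according to $<$.
\item Read the word from its base and apply $\Small$. Treat the labeled
tree in each resulting pit in the same way, recursively. On the way back
from the recursion, the pits and their new pairings form a state rooted
at the base, that is, a pairing. We end with a pairing $\sigma'$ of
$\epsilon$ and, for each part of $\lambda(\sigma')$, a set of labels of
that size.
\item Compute $c=\Code(\sigma')$. Name the sets $B_1,\dots,B_m$ so that
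$|B_k|=c_k$, with $B_k=\emptyset$ if $c_k=0$. Sets of equal size receive
their indices in the order of the corresponding vertices $y$ of
$T_{\sigma'}$.
\item Return $(a_1,\dots,a_L)$, where $a_r=k$ for $r\in B_k$.
\end{enumerate}

\section{Proof of the correctness of the small bijection}
\label{sec:small}

\subsection{Exchanging humps for pits}
Let $D$ be a Catalan sequence with $s$ pluses. Let $\mathcal A_j(D)$ be
the set of families of disjoint humps of $D$ of total size $j$, with a
pairing of the interior of each hump. Define $\mathcal B_j(D)$ in the
same way with pits.

\begin{lemma}\label{lem:exchange}
For $0\leq j\leq s$ there is a bijection
$\mathcal A_j(D)\to\bigsqcup_{i\leq j}\mathcal B_i(D)$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $j=1$, note that the factors $(+,-)$ and
$(-,+)$ alternate along $D$, beginning and ending with $(+,-)$. Send each
$(+,-)$ to the next $(-,+)$, and the last one to the empty family. This
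is the matching of leaves with bays from \cite{S2}, and it is all that
is needed for distinct labels.

For general $j$ we compare cardinalities. We use formal series in
noncommuting variables $\up,\dn$, which stand for $+,-$, and a central
variable $z$. Let $Q$ be the sum over all balanced words and all their
pairings of the word multiplied by $z^{\#\text{pairs}}$. Put
$X=z\up Q\dn$ and $Y=z\dn Q\up$. Splitting a pairing at its outermost
pairs gives $Q^{-1}=1-X-Y$. Put
\[ F=(1-\up-\dn-X)^{-1},\qquad G=(1-\up-\dn-Y)^{-1}. \]
The coefficients of the word $D$ in these series are
\[
[D]F=\sum_j|\mathcal A_j(D)|z^j,\qquad
[D]G=\sum_j|\mathcal B_j(D)|z^j .
\]
We have
\[
(1-z\dn Q)(Q^{-1}+X-\up-\dn)=(Q^{-1}+Y-\up-\dn)(1-zQ\dn),
\]
since both sides expand to
$1-\up-\dn-z\dn+z\dn Q\dn-z^2\dn Q\up Q\dn$. The two long factors are
$G^{-1}$ and $F^{-1}$, so
\begin{equation}\label{eq:intertwine}
F(1-z\dn Q)=(1-zQ\dn)G .
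\end{equation}

A Catalan sequence cannot begin with a balanced word followed by a
minus. Hence $[D]Q\dn G=0$. Next, a balanced suffix of $D$ is a Catalan
sequence, so any pairing of it is a concatenation of paired humps. Thus
$[D]F\dn Q$ counts the families of humps of $D$ whose last uncovered
letter is a minus. The uncovered letters always form a Catalan sequence,
so these are all the families of total size less than $s$. Now
\eqref{eq:intertwine} gives
$|\mathcal B_j(D)|=|\mathcal A_j(D)|-|\mathcal A_{j-1}(D)|$ for
$1\leq j\leq s$. The cardinalities therefore agree, and for $j\geq2$ we
fix any bijection.
\end{proof}

\subsection{Intermediate configurations}
Let $w$ be as in Proposition~\ref{prop:small}, and let
$\hat w=(+,w,-)$. The \emph{root} of a tree glued from the interior of a
hump or pit is the vertex containing the junction.

\begin{definition}
For an integer $t\geq0$, a \emph{$t$-configuration} consists of:
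\begin{enumerate}
\item a family of disjoint humps and pits of the linear word $\hat w$,
with a labeled tree on each interior, such that the label of the root is
$>t$ for the humps and $\leq t$ for the pits;
\item a multiset $Z$ of labels from $\{1,\dots,t\}$, whose cardinality
is $K$ minus the total size of the family.
\end{enumerate}
\end{definition}

\subsection{Startpoints and endpoints}
For $t=0$ there are no pits and $Z$ is empty, so the humps cover
$\hat w$. The word $\hat w$ returns to height zero only at its end, so
there is just one hump. Thus the $0$-configurations form the set (A).

If $t$ is at least as large as all the labels, then there are no humps.
A pit of $\hat w$ contains neither its first nor its last letter, so we
obtain the elements of (B).

It remains to find, for each $t\geq1$, a bijection from the
$(t-1)$-configurations to the $t$-configurations which preserves the
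multiset of labels.

\subsection{The transformation and its inverse}
Consider a configuration of either kind. The end letters of its humps
and pits, together with the pairings of their interiors, form a
non-crossing set of pairs in $\hat w$. Each of these pairs spans a hump
or a pit. Give the pair the label of the root of the tree on its
interior. The monotonicity of the labels then reads as follows: a pair
nested directly in a pair with label $r$ has label $\geq r$ if it spans
a hump, and label $\leq r$ if it spans a pit.

Call a pair \emph{active} if it and all the pairs enclosing it have
label $t$. The factors spanned by the outermost non-active pairs, with
their labeled trees, will be called \emph{inert}. In both kinds of
configuration, every inert factor is a hump with label $>t$ or a pit
with label $<t$.

Delete the inert factors from $\hat w$. What remains is a Catalan
sequence $D$, say with $s$ pluses. Let $Z'$ consist of the elements of
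$Z$ smaller than $t$, and put $j=s-|Z'|$.
\begin{itemize}
\item In a $(t-1)$-configuration the outermost active pairs span humps,
and $Z=Z'$. So the active pairs form an element of $\mathcal A_j(D)$.
\item In a $t$-configuration the outermost active pairs span pits. So the
active pairs form an element of $\mathcal B_i(D)$ for some $i\leq j$,
and $Z$ consists of $Z'$ and $j-i$ copies of $t$.
\end{itemize}

Conversely, fix the inert factors and $Z'$. A hump with label $>t$ or a
pit with label $<t$ is permitted directly inside an active pair, and it
is also permitted as an outermost factor in either kind of
configuration. Hence every element of $\mathcal A_j(D)$ gives exactly
one $(t-1)$-configuration with these data, and every element of
$\bigsqcup_{i\leq j}\mathcal B_i(D)$ gives exactly one
$t$-configuration. Outside the inert factors, all of them carry the
labels $Z'$ and $j$ copies of $t$. Lemma~\ref{lem:exchange} provides the
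required bijection, and Proposition~\ref{prop:small} is proved.

\section{Moving the root}\label{sec:move}

\subsection{Sliding a chord}
Let $D$ be a balanced cyclic word with two distinct corners $g$ and $p$.
A chord which has $g$ and $p$ on different sides is \emph{rising} if $g$
is on its lower side, and \emph{falling} if $g$ is on its upper side.

\begin{lemma}\label{lem:slide}
If $g$ is a lowest corner of $D$, then there is an injection from the
falling chords to the rising chords which preserves the unordered pair
of the lengths of the two sides.
\end{lemma}

\begin{proof}
Let the two arcs from $g$ to $p$ have lengths $n_1\leq n_2$. Let $H_1(i)$
and $H_2(i)$ be the heights, relative to $g$, after $i$ steps along
these arcs. They are nonnegative and have the parity of $i$. For odd $r$
with $0<r<n_1+n_2$ consider the sequence
\[
\Delta_r(i)=H_1(i)-H_2(r-i),\qquad
\max(0,r-n_2)\leq i\leq\min(n_1,r).
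\]
Its terms are odd, and consecutive terms differ by at most $2$.

A chord separating $g$ from $p$, with $r-1$ letters on the side of $g$,
consists of a step $i\to i+1$ of the first arc and the step
$r-i-1\to r-i$ of the second arc. Two such steps form a rising chord
exactly when both go up from the same height. This is equivalent to
$\Delta_r(i)=-1$ and $\Delta_r(i+1)=1$. Similarly, they form a falling
chord exactly when $\Delta_r(i)=1$ and $\Delta_r(i+1)=-1$. So these
chords are the sign changes of $\Delta_r$, and they are alternately
rising and falling.

Send each falling chord to the preceding sign change of the same
sequence. This fails only for the first sign change of a sequence with a
positive first term. If $r\leq n_2$, then the first term is
$-H_2(r)<0$. So an exceptional chord can occur only for $r>n_2$, and at
most once for each such $r$.

In that case put $r'=n_1+n_2-r$, so that $r'<n_1$. The sequence
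$\Delta_{r'}$ runs from $-H_2(r')<0$ to $H_1(r')>0$. Its last sign change
is therefore rising and has not been used. Send the exceptional chord
there. Both chords have sides of lengths $r-1$ and $r'-1$.
\end{proof}

\subsection{The forward transformation}
We construct $\Move_p$ by induction on the length of $w$. Let $g$ be the
base of $w$, and regard the given pairing as a $g$-state.

\smallskip
\emph{Case 0: $p$ is not inside any pit.} Then the state is also a
$p$-state, and we leave it unchanged.

\smallskip
Otherwise $p$ is inside a pit $e$, with interior $w'$. Let $\mathcal F$
be the family of the other pits. Apply $\Move_p$ to the pairing of $w'$,
and let $\mathcal F'$ be the family of pits of the resulting $p$-state
on $w'$. Here and below, pits carry their pairings. Let $\kappa$ be the
size of the core of the $g$-state on $w$, and let $\kappa'$ be the size
of the core of the $p$-state on $w'$. By induction,
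\begin{equation}\label{eq:type}
\text{the type of the input consists of $\kappa$, $\kappa'$ and the
types in $\mathcal F\cup\mathcal F'$.}
\end{equation}
A pit of $w'$ which does not have the junction of $w'$ inside is also a
pit of $w$. There are two further cases.

\smallskip
\emph{Case 1: the junction of $w'$ is inside a pit $f\in\mathcal F'$.}
As a chord of $w$, the chord $f$ has $p$ on its upper side. Its lower
side $w''$ contains $g$, the chord $e$, and the pits of $\mathcal F$.

The interior of $e$ in $w''$ and the interior of $f$ in $w'$ are the same
piece, namely the one lying between the two chords. Transfer the pairing
of this piece from $f$ to $e$. Then $\mathcal F\cup\{e\}$ is a $g$-state
on $w''$ with core of size $\kappa$. Since $g$ is the base of $w''$, this
state is a pairing of $w''$.

The output consists of the pit $f$ of $w$, with this pairing, and of the
pits in $\mathcal F'\setminus\{f\}$. It is a $p$-state with core of size
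$\kappa'$, and by \eqref{eq:type} it has the type of the input.

\smallskip
\emph{Case 2: the junction of $w'$ is not inside any pit of
$\mathcal F'$.} Then $\mathcal G=\mathcal F\cup\mathcal F'$ is a family
of disjoint pits of $w$, and none of them has $g$ or $p$ inside. Delete
these pits to obtain a cyclic word $D$. The corner $g$ is lowest in $D$,
and $e$ is a falling chord of $D$ with sides of lengths $2\kappa-2$ and
$2\kappa'-2$.

Let $f$ be the rising chord assigned to $e$ by Lemma~\ref{lem:slide}.
Restore the pits of $\mathcal G$, and let $w''$ be the lower side of $f$
in $w$. The pits of $\mathcal G$ lying in $w''$ form a $g$-state on
$w''$, that is, a pairing of $w''$.

The output consists of the pit $f$, with this pairing, and of the
remaining pits of $\mathcal G$. It is a $p$-state. Its core and the core
of the $g$-state on $w''$ have sizes $\kappa$ and $\kappa'$ in some
order. By \eqref{eq:type}, the type is again preserved.

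\subsection{The backward transformation}
We show that the output determines the input. Case 0 occurred exactly
when $g$ is not inside any pit of the output, and then there is nothing
to undo.

Otherwise $f$ is the pit with $g$ inside. Regard the pairing of its
interior $w''$ as a $g$-state. In Case 1 the junction of $w''$ is inside
a pit of this state, namely $e$. In Case 2 it is not inside any pit,
because the pits of $\mathcal G$ are factors of $w$ which avoid the
letters of $f$. So we can tell which case occurred.

In Case 1 we read off $e$ and $\mathcal F$. We recover $\mathcal F'$ by
transferring the pairing of the middle piece back to $f$.

In Case 2 we read off $\mathcal G$, and hence $D$. The injectivity in
Lemma~\ref{lem:slide} then gives $e$, which splits $\mathcal G$ into
$\mathcal F$ and $\mathcal F'$.

In both cases $\mathcal F'$ determines the original pairing of $w'$, by
induction. This proves Proposition~\ref{prop:move}.

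\section{Proof of the correctness of the main bijection}
\label{sec:proof}

Whenever the position of $E_{k+1}$ matters, we treat the case when it is
to the left of $M_k$. For the other case, exchange left with right and
pluses with minuses.

\subsection{Nested families}

\begin{lemma}\label{lem:shape}
A pit $I$ of index $k$ consists of a nonempty final segment of the
minuses of $E_{k+1}$ followed by an initial segment of $M_k$. Every pit
of the cyclic interior of $I$ which does not have $v_k$ inside is a pit
of $\epsilon$ of index smaller than $k$.
\end{lemma}

\begin{proof}
Both ends of $M_{k+1}$ are valleys $v_j$ with $j>k$. So $I$ is contained
in $M_{k+1}$, and the first claim follows.

Suppose that a pit of the cyclic interior has the junction inside, but
not $v_k$. Then its last letter lies between the junction and $v_k$.
This is impossible, because only minuses lie there. So the pits in
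question are factors of $\epsilon$, and all valleys inside them have
indices smaller than $k$.
\end{proof}

\begin{definition}
A \emph{nested family} is a set of pits of the linear word $\epsilon$,
with distinct indices, such that any two are disjoint or one lies in the
interior of the other. We denote its pit of index $k$, if there is one,
by $I_k$. For $k<m$ let $c_k$ be the number of pluses of $I_k$ which
belong to no pit of the family nested in $I_k$, with $c_k=0$ if $I_k$ is
absent. Put $c_m=L-c_1-\dots-c_{m-1}$. The vector $c$ is the
\emph{content} of the family.
\end{definition}

Since pits are balanced, counting minuses gives the same numbers $c_k$.

\begin{lemma}\label{lem:content}
The content of a nested family belongs to $\Park$ and determines the
family.
\end{lemma}

\begin{proof}
Let $k<m$. For $j<k$ the pit $I_j$ lies in $M_{j+1}\subseteq M_k$. By
Lemma~\ref{lem:shape}, the pluses of $I_k$ also lie in $M_k$. The numbers
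$c_1,\dots,c_k$ count disjoint sets of these pluses, so
\eqref{eq:partial} gives $c_1+\dots+c_k\leq l_1+\dots+l_k$. Also
$c_m\geq1$, since there are only $L-1$ pluses in total.

Suppose that the pits of index smaller than $k$ are known. Call a letter
\emph{unused} if it belongs to none of them. The pit $I_k$ is present
exactly when $c_k>0$. Its last letter is then the $c_k$-th unused plus
of $M_k$ from the left. Its first letter is the minus of $E_{k+1}$ which
joins the same two heights, and there is at most one such minus.
\end{proof}

\subsection{Proof of the bijection}
By Lemma~\ref{lem:shape}, the pits listed by $\Code$ form a nested
family. The vector returned by $\Code$ is the content of this family.

The family determines the input. Indeed, work from the innermost pits
outwards. The pits of the family which are maximal in the interior of
$I_k$, with their pairings, form the state produced by $\Move_{v_k}$.
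Since this map is injective, they determine the pairing of the interior
of $I_k$. At the last step we recover $\sigma$ in the same way.

By Lemma~\ref{lem:content}, $\Code$ is therefore an injection into
$\Park$. Since $\Move$ preserves types,
\begin{equation}\label{eq:codetype}
\text{the nonzero entries of $\Code(\sigma)$ form the multiset
$\lambda(\sigma)$.}
\end{equation}

Step 2 of $\Main$ makes sense for every labeled tree. By
Proposition~\ref{prop:small}, Lemma~\ref{lem:states} and induction on
the length, it is a bijection onto the pairings $\sigma'$ equipped with
a multiset of labels of the appropriate size for each part of
$\lambda(\sigma')$. It preserves the multiset of all labels. Together
with \eqref{eq:codetype}, this gives
\[
S(\epsilon)=\sum_{\sigma'}h_{\lambda(\sigma')}=\sum_{c\in C}h_c ,
\]
which is Theorem~\ref{thm:sym}.

Now restrict to the labels $1,\dots,L$, each used once. Steps 3 and 4 are
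invertible: the content of the output determines $\sigma'$, and then the
output determines the set attached to each part of $\lambda(\sigma')$.
Every sequence with content in $C$ occurs. This proves the bijection in
Theorem~\ref{thm:main}, and Corollary~\ref{cor:moments} follows by
counting.

\subsection{When do all parking functions occur?}
For $c\in\Park$, the proof of Lemma~\ref{lem:content} suggests the
following \emph{test}. For $k=1,\dots,m-1$ with $c_k>0$, find the
$c_k$-th unused plus of $M_k$. It exists, because $M_k$ has
$l_1+\dots+l_k-c_1-\dots-c_{k-1}\geq c_k$ unused pluses. If this letter
reaches a height greater than $P_{k+1}$, the test fails. Otherwise let
$I_k$ be the pit of index $k$ which ends at this letter, and continue.

\begin{proposition}\label{prop:test}
Suppose that $V_1\geq\dots\geq V_m$. Then the test is well defined, and
$C$ consists exactly of the vectors $c\in\Park$ which pass it.
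\end{proposition}

\begin{proof}
Every plus of $M_k$ starts at a height $\geq V_k$, and the minuses of
$E_{k+1}$ descend from $P_{k+1}$ to $V_k$. So the pit $I_k$ exists exactly
when the chosen plus reaches a height $\leq P_{k+1}$. Both its end
letters are unused, so each earlier pit is disjoint from it or lies in
its interior. Thus $c$ passes the test if and only if it is the content
of a nested family.

The valley $v_m$ is a lowest corner of $\epsilon$, and $v_k$ is a lowest
corner of the interior of each pit of index $k$. By
Lemma~\ref{lem:states}, every map $\Move$ used by $\Code$ is then an
injection between finite sets of equal cardinality, hence a bijection.
Inverting these maps from the innermost pits outwards shows that every
nested family comes from a pairing.
\end{proof}

Under \eqref{eq:mono} no letter of $M_k$ reaches above $P_{k+1}$. The
test never fails, and so $C=\Park$.

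Conversely, suppose that all $l_k\geq0$ and $C=\Park$. For $k<m$ and
$1\leq j\leq l_1+\dots+l_k$, the vector with $c_k=j$, $c_m=L-j$ and all
other entries zero belongs to $\Park$. Hence each plus of $M_k$ is the
last letter of a pit of index $k$, and so it lies between the heights
$V_k$ and $P_{k+1}$. This gives $P_1\leq\dots\leq P_m$ and
$V_1\geq\dots\geq V_{m-1}$.

Finally, $\Code$ can be started from an arbitrary $v_m$-state in place
of $\Move_{v_m}(\sigma)$, and the argument above shows that this maps
the $v_m$-states injectively to $\Park$. If $v_m$ were not a lowest
corner, then by Lemma~\ref{lem:states} there would be more $v_m$-states
than pairings, contrary to $C=\Park$. So \eqref{eq:mono} holds, and the
proof of Theorem~\ref{thm:main} is complete.

\begin{remark}
Proposition~\ref{prop:test} covers every word with three hills. After a
rotation, and if necessary after reading the word backwards with
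opposite signs, we have $\epsilon=E_3E_2E_1$ with
$V_1\geq V_2\geq V_3$. Then $C$ consists of the nonnegative integer
vectors with sum $L$ such that $c_1\leq\min(P_1,P_2)-V_1$ and
\[
c_2\leq\min(P_2,P_3)-V_2
\quad\text{or}\quad
l_2<c_2\leq l_2+\min(P_1,P_3)-V_1-c_1 .
\]
\end{remark}

\subsection{Proof of Corollary~\ref{cor:extremal}}
Number the hills from right to left. Rotating $\epsilon$ by whole hills
shifts $(l_1,\dots,l_m)$ cyclically and does not change $S(\epsilon)$.
Choose the shift which starts just after a maximum of the partial sums
of $l_k-n/m$. Then $l_1+\dots+l_k\leq kn/m$ for all $k$. So
$C\subseteq\Park\subseteq\mathcal R$, and Theorem~\ref{thm:sym} gives the
positivity.

If a vector $c$ and its cyclic shift by $k$, where $0<k<m$, both belonged
to $\mathcal R$, we would have $n+1\leq kn/m+(m-k)n/m=n$. Hence the $m$
cyclic shifts of the set $\mathcal R$ are disjoint, and
$N(\epsilon)\leq m^L/m=m^n$.

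For $n=ml$, $ml+1$ or $ml-1$, the numbers $\lfloor kn/m\rfloor$ are the
partial sums of $(l,\dots,l)$, $(l,\dots,l,l+1)$ or $(l-1,l,\dots,l)$,
respectively. The entries are positive because $n\geq m$. By
Remark~\ref{rem:palindrome}, the corresponding word
\eqref{eq:palindrome} has $C=\mathcal R$.

\section{What cannot be improved}\label{sec:limits}

One might hope that every word corresponds to a \emph{full} set of
parking functions for suitable parameters. Failing that, one might hope
that the numbers of pluses in the hills can always be sorted
increasingly, as in \eqref{eq:palindrome}, with $C$ a subset of the
resulting set $\Park$. In the setting of Theorem~\ref{thm:sym} both
statements are false.

Consider
\[ \epsilon=(+,+,-,-,+,-,+,+,-,-,+,-), \]
with the hills numbered from right to left, so that
$(l_1,\dots,l_4)=(1,2,1,2)$ and $L=7$. Proposition~\ref{prop:test} gives
$C=\{c\in\Park:c_2\neq2\}$. Thus there are $18$ pairings, and
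$N(\epsilon)=1534$. The coefficients of $h_5h_2$ and $h_4h_3$ in
$S(\epsilon)$ are $1$ and $3$.

Let $\Park'$ be defined like $\Park$ from any sequence
$l'_1,\dots,l'_{m'}$ of nonnegative integers with sum $6$. Let $\nu_j$ be
the number of $k<m'$ with $l'_1+\dots+l'_k\geq j$. The coefficient of
$h_jh_{7-j}$ in $\sum_{c\in\Park'}h_c$ is $\nu_j+\nu_{7-j}$. Since
$\nu_j$ is weakly decreasing, $\nu_2+\nu_5=1$ forces $\nu_3+\nu_4\leq2$.
So this sum never equals $S(\epsilon)$.

For the sorted sequence $l'=(1,1,2,2)$, the coefficient of $h_4h_3$ is
$2$. So no subset of the corresponding set $\Park'$ gives $S(\epsilon)$
either.

The example does not rule out a numerical inequality. We do not know
whether $N(\epsilon)$ is always at most the number of parking functions
for the sorted sequence. A positive answer would identify the maximum of
$N(\epsilon)$ for all $n$ and $m$, beyond the residues in
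Corollary~\ref{cor:extremal}. The analogous maximization problem for the
number of pairings is the subject of a conjecture in \cite{KMRS}.

\begin{thebibliography}{KMRS}

\bibitem[AH]{AH}
L.~Aagaard and U.~Haagerup,
\emph{Moment formulas for the quasi-nilpotent DT-operator},
Internat. J. Math. \textbf{15} (2004); arXiv:math/0406170.

\bibitem[DH]{DH}
K.~Dykema and U.~Haagerup,
\emph{DT-operators and decomposability of Voiculescu's circular operator},
Amer. J. Math. \textbf{126} (2004); arXiv:math/0205077.

\bibitem[DY]{DY}
K.~Dykema and C.~Yan,
\emph{Generating functions for moments of the quasi-nilpotent DT-operator},
Adv. in Appl. Math. \textbf{30} (2003); arXiv:math/0205089.

\bibitem[EP]{EP}
B.~Eynard and A.~Prats Ferrer,
\emph{2-matrix versus complex matrix model, integrals over the unitary
group as triangular integrals},
Comm. Math. Phys. \textbf{264} (2006); arXiv:hep-th/0502041.

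\bibitem[J\'S]{JS}
A.~Je\.z and P.~\'Sniady,
\emph{Generalized Cauchy identities, trees and multidimensional Brownian
motions. Part II: Combinatorial differential calculus},
arXiv:0708.3441.

\bibitem[KMRS]{KMRS}
T.~Kemp, K.~Mahlburg, A.~Rattan and C.~Smyth,
\emph{Enumeration of non-crossing pairings on bit strings},
J. Combin. Theory Ser. A \textbf{118} (2011); arXiv:0906.2183.

\bibitem[SY]{SY}
P.~R.~F. Schumacher and C.~H. Yan,
\emph{On the enumeration of non-crossing pairings of well-balanced binary
strings}, Ann. Comb. \textbf{17} (2013).

\bibitem[\'S1]{S1}
P.~\'Sniady,
\emph{Multinomial identities arising from free probability theory},
J. Combin. Theory Ser. A \textbf{101} (2003), 1--19.

\bibitem[\'S2]{S2}
P.~\'Sniady,
\emph{Generalized Cauchy identities, trees and multidimensional Brownian
motions. Part I: bijective proof of generalized Cauchy identities},
Electron. J. Combin. \textbf{13} (2006), \#R62.

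\end{thebibliography}

\end{document}
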